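\documentclass{article}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\PH}{\mathcal{PH}}

\begin{document}
\title{\Large\bf Normal metrics, volume entropy and a radial bound for the logarithmic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of M.~Li states that a complete metric $e^{2u}|dx|^2$ on $\mr^n$ with finite total Q-curvature is normal exactly when its volume entropy is finite, and that the entropy is then determined by the integral of the Q-curvature. We give a short, self-contained proof. The logarithmic potential is placed between two radial functions, and a single estimate in one variable replaces the estimates over balls, annuli and rays of the earlier proofs. The same estimate gives Li's theorems on the growth of the distance and on polyharmonic functions of polynomial growth, without strong $A_\infty$ weights.
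\end{abstract}

{\bf Keywords:} Q-curvature, Normal metric, Volume entropy, Logarithmic potential.
\medskip

{\bf MSC2020:} 53C18, 53C20, 31B30.

\section{Introduction}

By the work of Cohn-Vossen \cite{CV} and Huber \cite{Hu}, a complete open surface with integrable Gaussian curvature $K$ satisfies
$$\int_MK\,\ud v_g\leq 2\pi\chi(M).$$
Finn \cite{Fin} computed the defect in this inequality by means of normal metrics, whose conformal factors are given by the logarithmic potential of their curvature. Chang, Qing and Yang \cite{CQY} carried this theory over to $\mr^4$, with Q-curvature in place of $K$. Higher dimensions were treated by Fang \cite{Fa} and by Ndiaye and Xiao \cite{NX}.

Throughout, $n\geq2$ is even and $g=e^{2u}|dx|^2$ is a smooth metric on $M=\mr^n$. Its Q-curvature is defined by
\begin{equation}\label{eq:Q}
(-\Delta)^{\frac n2}u=Q_ge^{nu}.
\end{equation}
We always assume that the total Q-curvature is finite, that is, $Q_ge^{nu}\in L^1(\mr^n)$. Put
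$$\ud\nu:=\frac{2}{(n-1)!|\ms^n|}Q_ge^{nu}\,\ud y,\qquad \alpha_0:=\nu(\mr^n),\qquad v(x):=\int_{\mr^n}\log\frac{|y|}{|x-y|}\,\ud\nu(y).$$
The metric is called \emph{normal} if $u-v$ is constant.

We write $B_R$ for the Euclidean ball of radius $R$ about the origin and $|B_R|$ for its Lebesgue measure. The volume and distance of $g$ are $V_g$ and $d_g$, and $a^+=\max\{a,0\}$. The letters $c,C$ stand for positive constants that may change at each occurrence.

For $n\geq4$ a complete metric need not be normal, as $u=|x|^2$ shows. Non-negative scalar curvature near infinity is a sufficient condition \cite{CQY,Fa,NX}. Li \cite{Li1} found a necessary and sufficient one in terms of the \emph{volume entropy}
\begin{equation}\label{eq:tau}
\tau(g):=\limsup_{R\to\infty}\frac{\log V_g(B_R)}{\log|B_R|}.
\end{equation}
Our purpose is to give a simpler proof of this result.

\begin{theorem}[{\cite[Theorem 1.1]{Li1}}]\label{thm:main}
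Let $n\geq2$ be even, and let $g=e^{2u}|dx|^2$ be a complete metric on $\mr^n$ with finite total Q-curvature.
\begin{enumerate}[(i)]
\item $g$ is normal if and only if $\tau(g)<\infty$.
\item In that case $\tau(g)=1-\alpha_0$, and the upper limit in \eqref{eq:tau} is a limit.
\end{enumerate}
\end{theorem}

The difficulty is that $v$ resembles $-\alpha_0\log|x|$ only on average. The proof in \cite{Li1} therefore estimates $v$ or its exponential separately on balls of radii comparable to $1$, to $|x|$ and to a negative power of $|x|$, on annuli, on $B_R$ and along rays. It also uses a theorem of Gorin on the growth of polynomials. The shortest earlier proof that we know is in the sequel \cite[Section 2]{Li2}. It covers odd $n$ and avoids Gorin's theorem, but it rests on the same family of estimates.

We keep Li's outline: show that $u-v$ is a polynomial, then examine its leading part. The simplification is to work with the largest error on each sphere,
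\begin{equation}\label{eq:E}
E(r):=\max_{|x|=r}\big|v(x)+\alpha_0\log r\big|,\qquad r\geq1.
\end{equation}
Lemma \ref{lem:key} says that a factor $e^{qE(r)}$, for any real $q$, does not change the growth exponent of $\int_1^Rr^{a-1}\ud r$. Since $E$ controls $v$ from both sides and in all directions, each length or volume estimate that we need follows by writing the integral in polar coordinates.

The two devices in that lemma are classical. Replacing $|x-y|$ by $\big||x|-|y|\big|$ and $|x|+|y|$ is the usual first step in minimum modulus theorems for entire functions \cite[Chapter 3]{Boas}. Applying Jensen's inequality to the potential of a small mass is the argument of Brezis and Merle \cite{BM}, which is also used in \cite{Li1}. A different radial comparison, with the spherical mean of $u$, goes back to \cite{Fin,CQY} and is developed in \cite{Li3,LX}. Under non-negative Ricci curvature, Ma \cite{Ma} relates volume growth to the minimum of $u$ on spheres.

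A bound that holds on whole spheres applies to every curve crossing them. So we also recover the following extension by Li of a theorem of P.~Li and Tam \cite{LT} on surfaces. In \cite{Li1} its lower bound depends on Wang's theorem \cite{Wang} that $e^{nu}$ is a strong $A_\infty$ weight when $g$ is normal and $\alpha_0<1$. We do not need that theorem.

\begin{theorem}[{\cite[Theorem 1.4]{Li1}}]\label{thm:dist}
Let $g$ be normal, but not necessarily complete. For every $p\in\mr^n$,
$$\lim_{|x|\to\infty}\frac{\log d_g(x,p)}{\log|x-p|}=(1-\alpha_0)^+.$$
If $\alpha_0>1$, then $(M,g)$ has finite diameter.
\end{theorem}

The last result concerns the GJMS operator $P_g=e^{-nu}(-\Delta)^{n/2}$. Fix $p\in M$. For $d\geq0$, let $\PH_d(M,g)$ be the space of solutions of $P_gf=0$ with $|f(x)|\leq C(d_g(x,p)^d+1)$, and let $\PH_d$ be the same space for the Euclidean metric.

\begin{theorem}[{\cite[Theorem 1.7]{Li1}}]\label{thm:PH}
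Let $g$ be complete, with $\tau=\tau(g)<\infty$.
\begin{enumerate}[(i)]
\item $\PH_d(M,g)\subset\PH_{d\tau}$ for all $d\geq0$.
\item These two spaces coincide if $Q_g\geq0$ outside a compact set.
\item If $Q_g\geq0$ on $\mr^n$ and $k\geq1$ is an integer, then $\dim\PH_k(M,g)\leq\dim\PH_k$, with equality exactly when $u$ is constant.
\item $\tau=0$ exactly when every $\PH_d(M,g)$ consists of the constants.
\end{enumerate}
\end{theorem}

Section \ref{sec:pot} contains the estimate for $E$ and a Liouville theorem. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, from these two lemmas alone. Theorems \ref{thm:dist} and \ref{thm:PH} are deduced in Sections \ref{sec:dist} and \ref{sec:PH}.

\section{Radial bounds for the logarithmic potential}\label{sec:pot}

The function $\frac{2}{(n-1)!|\ms^n|}\log\frac1{|x|}$ is a fundamental solution of $(-\Delta)^{n/2}$; see \cite[Chapter 1]{ACL}. As the density of $\nu$ is smooth and integrable, $v$ is smooth and $(-\Delta)^{n/2}v=Q_ge^{nu}$. Hence
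$$h:=u-v\quad\text{satisfies}\quad\Delta^{\frac n2}h=0.$$
The function $E$ of \eqref{eq:E} is continuous and non-negative, and by its definition
\begin{equation}\label{eq:sandwich}
r^{-\alpha_0}e^{-E(r)}\leq e^{v(r\theta)}\leq r^{-\alpha_0}e^{E(r)},\qquad r\geq1,\ \theta\in\ms^{n-1}.
\end{equation}

\begin{lemma}\label{lem:key}
For all $a,q\in\mr$,
$$I_{a,q}(R):=\int_1^Rr^{a-1}e^{qE(r)}\,\ud r=R^{a^++o(1)}\qquad\text{as }R\to\infty.$$
If $a<0$, then $I_{a,q}(\infty)<\infty$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:claim}
\int_1^\infty r^{-1-2\epsilon}e^{qE(r)}\,\ud r<\infty\qquad\text{for }0<\epsilon<\tfrac12.
\end{equation}
We may assume $q>0$. Choose $\rho\geq2$ so large that the restriction $\mu$ of $\frac q\epsilon|\nu|$ to $\{|y|>\rho\}$ has mass at most $1$. Let $|x|=r\geq2\rho$ and write
\begin{equation}\label{eq:rep}
v(x)+\alpha_0\log r=\int_{\mr^n}\log\frac{|x||y|}{|x-y|}\,\ud\nu(y).
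\end{equation}
For $|y|\leq\rho$, the integrand has modulus at most $\big|\log|y|\big|+\log2$ and the density of $\nu$ is bounded. This part of the integral is therefore bounded independently of $x$. For $|y|>\rho$, the triangle inequality gives
\begin{equation}\label{eq:kernel}
\Big|\frac1r-\frac1{|y|}\Big|\leq\frac{|x-y|}{|x||y|}\leq\frac1r+\frac1{|y|}\leq1.
\end{equation}
These bounds do not depend on the direction of $x$, so
$$qE(r)\leq C+\int\log\bigg(\Big|\frac1r-\frac1{|y|}\Big|^{-\epsilon}\bigg)\,\ud\mu(y).$$
By Jensen's inequality, with the missing mass $1-\mu(\mr^n)$ assigned to the value $0$,
$$e^{qE(r)}\leq C+C\int\Big|\frac1r-\frac1{|y|}\Big|^{-\epsilon}\ud\mu(y),\qquad r\geq2\rho.$$
Put $t=1/r$ and $s=1/|y|\in(0,1)$. Since $t^{2\epsilon-1}|t-s|^{-\epsilon}\leq\min\{t,|t-s|\}^{\epsilon-1}$, we have
$$\int_1^\infty r^{-1-2\epsilon}\Big|\frac1r-s\Big|^{-\epsilon}\ud r=\int_0^1t^{2\epsilon-1}|t-s|^{-\epsilon}\,\ud t\leq\int_0^1\big(t^{\epsilon-1}+|t-s|^{\epsilon-1}\big)\,\ud t\leq\frac3\epsilon.$$
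Now \eqref{eq:claim} follows from Tonelli's theorem.

On $[1,R]$ we have $r^{a-1}\leq R^{(a+2\epsilon)^+}r^{-1-2\epsilon}$, so \eqref{eq:claim} gives $I_{a,q}(R)\leq C_\epsilon R^{(a+2\epsilon)^+}$. As $\epsilon$ is arbitrarily small, this proves the upper bound for every $q$, and the convergence for $a<0$. The lower bound follows from the upper bound for $-q$ and the Cauchy--Schwarz inequality:
\[I_{a,q}(R)\,I_{a,-q}(R)\geq\Big(\int_1^Rr^{a-1}\,\ud r\Big)^2=R^{2a^++o(1)}.\qedhere\]
\end{proof}

We also use a weak form of a known Liouville theorem; compare \cite{Arm}, \cite[Theorem 5]{Mar} and \cite[Lemma 2.12]{Li1}. No bound on the degree is required, so the standard Fourier argument is enough.

\begin{lemma}\label{lem:liouville}
Let $\varphi\in C^\infty(\mr^n)$ satisfy $\Delta^m\varphi=0$ for some $m\geq1$. If $\int_{B_R}\varphi^+\ud x$ grows at most polynomially in $R$, then $\varphi$ is a polynomial.
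\end{lemma}

\begin{proof}
The average $\bar\varphi$ of $\varphi$ over rotations is smooth and radial, and $\Delta^m\bar\varphi=0$. Integrating $(r^{n-1}\psi')'=r^{n-1}\Delta\psi$ from $r=0$, for $\psi=\Delta^{m-1}\bar\varphi,\dots,\bar\varphi$ in turn, shows that $\bar\varphi$ is a polynomial in $r^2$ (Pizzetti's formula). Therefore
$$\int_{B_R}|\varphi|\,\ud x=2\int_{B_R}\varphi^+\ud x-\int_{B_R}\bar\varphi\,\ud x$$
grows at most polynomially, and $\varphi$ is a tempered distribution. Since $|\xi|^{2m}\hat\varphi=0$, its Fourier transform is supported at the origin. Thus $\varphi$ is a polynomial.
\end{proof}

\section{Volume entropy and normal metrics}\label{sec:main}

From now on $\beta:=1-\alpha_0$. We use completeness only through the fact that rays have infinite length:
\begin{equation}\label{eq:ray}
\int_1^\infty e^{u(r\theta)}\,\ud r=\infty\qquad\text{for every }\theta\in\ms^{n-1}.
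\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Suppose that $g$ is normal, so that $h$ is constant. By \eqref{eq:sandwich}, the integral in \eqref{eq:ray} is at most $CI_{\beta,1}(\infty)$. Lemma \ref{lem:key} then forces $\beta\geq0$. In polar coordinates, \eqref{eq:sandwich} also gives
$$c\,I_{n\beta,-n}(R)\leq V_g(B_R)\leq C+C\,I_{n\beta,n}(R).$$
Hence $V_g(B_R)=R^{n\beta+o(1)}$, and the quotient in \eqref{eq:tau} tends to $\beta=1-\alpha_0$.

It remains to show that $\tau(g)<\infty$ implies that $h$ is constant. From $h^+\leq u^++(-v)^+\leq e^{nu}+e^{-v}$ and \eqref{eq:sandwich} we get
$$\int_{B_R}h^+\ud x\leq V_g(B_R)+C+C\,I_{n+\alpha_0,1}(R).$$
The right side grows at most polynomially, so $h$ is a polynomial by Lemma \ref{lem:liouville}. Assume that its degree is $m\geq1$, and let $H\not\equiv0$ be its homogeneous part of degree $m$. Then $r^{-m}h(r\theta)\to H(\theta)$ as $r\to\infty$, uniformly on $\ms^{n-1}$.

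If $H(\theta)<0$ for some $\theta$, then $e^{h(r\theta)}\leq Cr^{\alpha_0-2}$ for $r\geq1$. By \eqref{eq:sandwich} and Lemma \ref{lem:key},
$$\int_1^\infty e^{u(r\theta)}\,\ud r\leq C\,I_{-1,1}(\infty)<\infty,$$
contrary to \eqref{eq:ray}.

Otherwise $H\geq c$ on a non-empty open set $U\subset\ms^{n-1}$. For each $k>0$ there is then $c_k>0$ such that $e^{h(r\theta)}\geq c_kr^{k-\beta}$ for all $r\geq1$ and $\theta\in U$. Integrating over the cone on $U$, we obtain from \eqref{eq:sandwich} and Lemma \ref{lem:key}
$$V_g(B_R)\geq c_k^n\,|U|\,I_{nk,-n}(R)=R^{nk+o(1)}.$$
So $\tau(g)\geq k$ for every $k$, contrary to $\tau(g)<\infty$. Thus $h$ is constant and $g$ is normal.
\end{proof}

\begin{remark}
The parity of $n$ was used only to know that $h$ is polyharmonic. For odd $n\geq3$, with \eqref{eq:Q} understood as in \cite[Section 2]{Li2}, it is shown there that $\Delta^{(n+1)/2}h=0$. Given this, the proof above applies without change.
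\end{remark}

\section{Length comparison}\label{sec:dist}

Define a strictly increasing $C^1$ function by
$$\Phi(R):=\int_0^R\min_{|z|=r}e^{u(z)}\,\ud r.$$
Along a piecewise smooth curve $\gamma$ we have $\frac{\ud}{\ud t}\Phi(|\gamma|)\leq e^{u(\gamma)}|\gamma'|$ almost everywhere. So for fixed $p$,
\begin{equation}\label{eq:Phi}
d_g(x,p)\geq\Phi(|x|)-\Phi(|p|)\geq c\,\Phi(|x|),\qquad|x|\geq|p|+1,
\end{equation}
where $c=1-\Phi(|p|)/\Phi(|p|+1)>0$.

\begin{proof}[\bf Proof of Theorem \ref{thm:dist}]
Bound $d_g(x,p)$ from below by \eqref{eq:Phi}, and from above by $d_g(p,0)$ plus the length of the segment from $0$ to $x$. As $u-v$ is constant, \eqref{eq:sandwich} gives
$$c\,I_{\beta,-1}(|x|)\leq d_g(x,p)\leq C+C\,I_{\beta,1}(|x|),\qquad|x|\geq|p|+1.$$
By Lemma \ref{lem:key}, both sides are $|x|^{\beta^++o(1)}$, and the right side is bounded when $\beta<0$.
\end{proof}

\section{Polyharmonic functions of polynomial growth}\label{sec:PH}

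We follow the deduction in \cite[Section 5]{Li1}, with \eqref{eq:Phi} in place of the strong $A_\infty$ property. By Lemma \ref{lem:liouville}, $\PH_s$ is the finite-dimensional space of polynomials of degree at most $s$ annihilated by $\Delta^{n/2}$.

\begin{proof}[\bf Proof of Theorem \ref{thm:PH}]
By Theorems \ref{thm:main} and \ref{thm:dist}, $g$ is normal, $\tau=1-\alpha_0\geq0$ and $d_g(x,p)=|x|^{\tau+o(1)}$.

(i) Each $f\in\PH_d(M,g)$ satisfies $\Delta^{n/2}f=0$ and $|f(x)|\leq|x|^{d\tau+o(1)}$. It is a polynomial by Lemma \ref{lem:liouville}, and the same bound shows that its degree is at most $d\tau$.

(ii) Choose $\rho\geq2$ with $Q_g\geq0$ on $\{|y|>\rho\}$, and let $|x|\geq2\rho$. By \eqref{eq:kernel}, this region contributes a non-negative amount to \eqref{eq:rep}, and the rest of that integral is bounded. Hence $e^{u(x)}\geq c|x|^{\tau-1}$. Now \eqref{eq:Phi} gives $d_g(x,p)\geq c|x|^\tau$ for large $|x|$, so $\PH_{d\tau}\subset\PH_d(M,g)$.

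(iii) If $u$ is constant, the two spaces coincide. If not, then $Q_g\not\equiv0$ because $g$ is normal, and so $\tau<1$. By (i), $\PH_k(M,g)$ is then a subspace of $\PH_k$ that does not contain the harmonic polynomial $\operatorname{Re}(x_1+ix_2)^k$.

(iv) If $\tau=0$, then (i) leaves only the constants. If $\tau>0$, then $x_1\in\PH_{2/\tau}(M,g)$.
\end{proof}

\end{document}
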